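\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lthm}{Theorem}
\renewcommand{\thelthm}{\Alph{lthm}}
\newtheorem{corl}[lthm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\e}{\varepsilon}
\newcommand{\rb}{\overline{\rho}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Mod}[1]{\ \mathrm{mod}\ #1}
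\newcommand{\mat}[4]{\begin{psmallmatrix}#1&#2\\#3&#4\end{psmallmatrix}}

\title[Signed $\mu$-invariants in higher weight]{Signed $\mu$-invariants and congruences for higher weight modular forms with $a_p=0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p$ be an odd prime and let $f$ be a newform of weight $k\not\equiv1\Mod(p+1)$ and level prime to $p$ with $a_p=0$. We determine the smallest $\mu$-invariant among the even branches, and among the odd branches, of each signed $p$-adic $L$-function $L_p^\pm(f)$. The answer is an explicit function of $k$ and $p$. For $p=3$ this proves a higher weight version of the conjecture of Perrin-Riou and Pollack. We also compare the signed $\lambda$-invariants of congruent forms of different weights. As applications at $p=3$, we prove one conjecture of Gajek-Leonard for residually irreducible forms, disprove another, and prove a corrected version of the latter for $k\not\equiv1\Mod4$.
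\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be an odd prime and let $f=\sum a_nq^n$ be a cuspidal newform of weight $k\geq2$ on $\Gamma_1(N)$, with $p\nmid N$ and $a_p=0$. For each character $\psi$ of $(\Z/p\Z)^\times$, which we call a \emph{branch}, Pollack \cite{Pol} constructed two bounded $p$-adic $L$-functions $L_{p,\psi}^\pm(f)$. We normalize them by cohomological periods and write $\mu^\pm(f,\psi)$ and $\lambda^\pm(f,\psi)$ for their Iwasawa invariants. The trivial branch is dropped from the notation.

Gajek-Leonard \cite[Theorems 3.8 and 5.4]{GL} showed that these numbers control the Mazur--Tate elements $\theta_n^\psi(f)$. Put $*=-$ for even $n$ and $*=+$ for odd $n$, and set
$$
b^-=1,\qquad b^+=p,\qquad q_n=\frac{p^n-b^*}{p+1},\qquad
\iota(k)=\max\bigg(0,\bigg\lfloor\frac{p(k-2)-1}{p^2-1}\bigg\rfloor\bigg).
$$
If $k\not\equiv p+2\Mod(p^2-1)$, his result is that for $n\gg0$
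\begin{equation}\label{GLformula}
\begin{aligned}
\mu\big(\theta_n^\psi(f)\big)&=\mu^*(f,\psi)+\iota(k),\\
\lambda\big(\theta_n^\psi(f)\big)&=\lambda^*(f,\psi)+(k-1)q_n-\iota(k)(p^n-p^{n-1}).
\end{aligned}
\end{equation}

This leaves open the value of $\mu^\pm(f,\psi)$. For elliptic curves, Perrin-Riou \cite{PR} and Pollack \cite[Conjecture 6.3]{Pol} conjectured that $\mu^\pm=0$, and there has been much recent progress in weight two. Geng and Zhai \cite{GZ} prove the conjecture for a fixed curve and all large $p$. Pa\c{s}ol and \c{T}urca\c{s} \cite{PT} obtain a version for weight two newforms, on average over a Galois orbit. He and Yan \cite{HY} treat weight two newforms of trivial nebentype at $p=2$ and $3$, and they suggest in \cite[Remark 1.15]{HY} that higher weights might be reached through congruences.

Our first theorem identifies the number that replaces $0$ in higher weight. Define
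$$
h=\bigg\lfloor\frac{k-2}{p+1}\bigg\rfloor,\qquad \kappa(k)=\ord_p\frac{(k-2)!}{(k-2-h)!}.
$$

\begin{lthm}[Theorem \ref{mainmu}]\label{A}
Suppose that $k\not\equiv1\Mod(p+1)$, and let $*\in\{+,-\}$. Then
$$
\mu^*(f,\psi)\geq-\kappa(k)
$$
for every branch $\psi$, with equality for at least one even and at least one odd branch.
\end{lthm}

No further condition is placed on the level, the nebentype, or the coefficient field. At the smallest primes we can locate the branch.

\begin{corl}[Corollary \ref{smallp}]\label{B}
Suppose that $p=3$ and $k\not\equiv1\Mod4$, or that $p=5$, $4\mid k$, and $f$ has trivial nebentype. Then
$$
\mu^+(f)=\mu^-(f)=-\kappa(k),\qquad \mu\big(\theta_n(f)\big)=\iota(k)-\kappa(k)\quad(n\gg0).
$$
For $p=3$ the same holds on the nontrivial branch.
\end{corl}

\begin{example}
For $p=3$ and $n\gg0$, Corollary \ref{B} gives the following values.
\begin{center}
\begin{tabular}{|c||c|c|c|c|c|c|c|c|c|c|c|c|c|}
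\hline
$k$&2&3&4&6&7&8&10&11&12&14&15&16&18\\ \hline
$\mu^\pm(f)$&0&0&0&0&0&$-1$&0&$-2$&$-2$&$-1$&$-1$&$-1$&$-1$\\ \hline
$\mu(\theta_n(f))$&0&0&0&1&1&1&2&1&1&3&3&4&4\\ \hline
\end{tabular}
\end{center}
\end{example}

We next consider congruences. In the ordinary case, the Iwasawa invariants of congruent forms are compared in \cite{GV} and \cite{EPW}. For non-ordinary forms of equal weight there are results of Hatley and Lei \cite{HL} and of Corpuz and Lei \cite{CL}. Mazur--Tate elements of different weights are compared in \cite{PW} and \cite{GLL}, under restrictions on the weight or the slope. The next theorem allows both weights to be arbitrarily large.

For a prime $\ell\neq p$, let $P_\ell(f,X)=1-a_\ell X+\e(\ell)\ell^{k-1}X^2$, where $\e$ is the nebentype of $f$, extended by zero. Put
$$
e_\ell(f,\psi)=\lambda\Big(P_\ell\big(f,\ell^{-1}\psi(\ell)^{-1}(1+T)^{-\log_\gamma\ell}\big)\Big).
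$$

\begin{lthm}[Theorem \ref{maincong}]\label{C}
Let $f$ and $g$ be newforms of levels $N_f,N_g$ prime to $p$ and weights $k_f,k_g>2$, with $a_p(f)=a_p(g)=0$ and $\rb_f\cong\rb_g$. Suppose that $k_f\equiv k_g\Mod(p^2-1)$ and $k_g\not\equiv1\Mod(p+1)$. Fix a branch $\psi$ and a sign $*$. Then $\mu^*(f,\psi)=-\kappa(k_f)$ if and only if $\mu^*(g,\psi)=-\kappa(k_g)$, and in that case
$$
\lambda^*(f,\psi)-\lambda^*(g,\psi)=\frac{b^*(k_f-k_g)}{p+1}+\sum_{\ell\mid N_fN_g}\big(e_\ell(g,\psi)-e_\ell(f,\psi)\big).
$$
\end{lthm}

By Theorem \ref{A}, this formula holds unconditionally on some even and some odd branch for every $p$.

The paper \cite{GL} ends with two conjectures. The first concerns weights $k\equiv p+2\Mod(p^2-1)$. It predicts that $\lambda^+(f)<\nu^+$ if and only if $\lambda^-(f)<\nu^-$, where $\nu^\pm=b^\pm(k-1)/(p+1)$. The second predicts that, for forms of the same level, the formula of Theorem \ref{C} holds on the trivial branch without the sum over $\ell$.

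\begin{corl}[\S\ref{section_conj}]\label{D}
Let $p=3$.
\begin{enumerate}
\item Conjecture 6.6 of \cite{GL} is true whenever $\rb_f$ is irreducible.
\item Conjecture 6.7 of \cite{GL} is true if $k_g\not\equiv1\Mod4$ and $a_\ell(f)\equiv a_\ell(g)$ for all primes $\ell\mid N$.
\item Conjecture 6.7 of \cite{GL} is false in general. It fails for a pair of CM forms of weight $4$ and level $32\cdot17\cdot37$.
\end{enumerate}
\end{corl}

\subsection{Sketch of proof of Theorem \ref{A}}
Cohomological periods are chosen so that the period polynomials of $f$ are integral and some coefficient of one of them is a unit. The first step is to find such a polynomial on a path from $a/p^{n+1}$ to $\infty$, for every large $n$. We deduce this in \S\ref{section_modp} from a theorem of He and Yan on cusps of noncongruence subgroups. The use of such paths to study $\mu$-invariants goes back to Kim and Sun \cite{KS}.

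The Mazur--Tate element records just one coefficient of each of these polynomials, and this coefficient is usually not the one of least valuation. The second step is to recover all the coefficients from $L_{p,\psi}^*(f)$. By \cite[Theorem 3.6]{GL}, $\theta_n^\psi(f)$ is, up to a unit, the term $c_0$ in the expansion
$$
\log_{k,n}^*L_{p,\psi}^*(f)=c_0+c_1\omega_n+c_2\omega_n^2+\cdots,\qquad \deg c_i<p^n,
$$
where $\log_{k,n}^*$ is a truncated half-logarithm. We show in Proposition \ref{content} that the least valuation of a coefficient is the minimum, over $i$ and over the branches of the relevant parity, of
$$
\mu(c_i)+\ord_p\frac{(k-2)!}{(k-2-i)!}.
$$
A divisibility property of the $c_i$ (Lemma \ref{digits}) then shows that the minimum over $i$ occurs at $i=h$.

\subsection{Outlook}
We expect equality in Theorem \ref{A} on every branch (Conjecture \ref{conj_mu}). We do not prove this for $p\geq5$. In particular, the conjecture of Perrin-Riou and Pollack remains open at a general prime. Isolating one branch calls for joint control of the paths $\{\eta a/p^n,\infty\}$ as $\eta$ runs over the roots of unity in $\Z_p$, as in \cite[Conjecture 1.2]{HY}. The weights $k\equiv1\Mod(p+1)$ are also missing from Theorems \ref{A} and \ref{C}. These are the weights at which $\rb_f$ is reducible locally at $p$.

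\subsection{Notation}
We fix an embedding $\overline\Q\hookrightarrow\overline\Q_p$ and normalize $\ord_p(p)=1$. Let $K/\Q_p$ be a finite extension containing the Fourier coefficients of the forms under discussion, with integers $\Oo$ and uniformizer $\varpi$. Let $\F$ be an algebraic closure of $\Oo/\varpi$. Residual representations are semisimple and are taken over $\F$.

Put $\Lambda=\Oo[[T]]$, $\Lambda_K=\Lambda\otimes K$, and $\omega_n=(1+T)^{p^n}-1$. For a polynomial or a bounded power series $F$, let $\mu(F)$ be the least valuation of a coefficient. In one variable, $\lambda(F)$ is the first index at which this valuation occurs. We write $\Phi_i$ for the $p^i$th cyclotomic polynomial and $(x)_i=x(x-1)\cdots(x-i+1)$. We take $\gamma=\exp(p)$ as our generator of $1+p\Z_p$, so that $\log_\gamma=p^{-1}\log_p$. Throughout, $w=k-2$. Whenever $n$ and $*$ appear together, $*$ is the sign of $(-1)^{n+1}$.

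\section{Preliminaries}

We follow the normalizations of \cite[\S2]{GL}, up to signs that do not affect Iwasawa invariants.

\subsection{Mazur--Tate elements}
Let $V_w(R)$ be the module of homogeneous polynomials of degree $w$ in $X,Y$ over a ring $R$, with the action $P|\mat abcd=P(dX-cY,-bX+aY)$. Let $\Delta_0$ be the group of degree zero divisors on $\mathbf P^1(\Q)$, and write $D_r=\{\infty\}-\{r\}$. The modular symbol of $f$ is
$$
\xi_f(\{r\}-\{r'\})=2\pi i\int_{r'}^rf(z)(zX+Y)^w\,dz.
$$
Decompose it under $\mat{-1}001$ and divide the two parts by \emph{cohomological periods} \cite{PW}. This gives Hecke eigensymbols
$$
\varphi_f^\pm\in\Hom_{\Gamma_1(N)}\big(\Delta_0,V_w(\Oo)\big)
$$
which are nonzero modulo $\varpi$.

From now on we fix a parity $s\in\{\pm1\}$, consider only branches with $\psi(-1)=s$, and write $\varphi_f$ for the symbol of sign $(-1)^ks$. The Mazur--Tate elements are
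$$
\theta_n^\psi(f)=\sum_{a\in(\Z/p^{n+1}\Z)^\times}\psi(a)\,\varphi_f(D_{a/p^{n+1}})(0,1)\,(1+T)^{\log_\gamma a}\in\Lambda/(\omega_n).
$$
Their Iwasawa invariants are those of the representative of degree less than $p^n$.

\subsection{Signed $p$-adic $L$-functions}\label{section_signed}
For $D\in\Delta_0$, define a linear form $\langle D,\cdot\,\rangle$ on polynomials in $z$ of degree at most $w$ by $\varphi_f(D)=\langle D,(zX+Y)^w\rangle$. Let $\alpha^2=-\e(p)p^{k-1}$. Since $\ord_p\alpha<k-1$, the construction in \cite[Chapter I, \S\S10--11]{MTT} gives a locally analytic distribution $\mu_\alpha$ on $\Z_p^\times$, of parity $s$, with
\begin{equation}\label{distribution}
\alpha^{m}\int_{a+p^m\Z_p}Q\,d\mu_\alpha=\big\langle D_{-a/p^m},Q(p^mz+a)\big\rangle-\frac{\e(p)p^{w}}{\alpha}\big\langle D_{-a/p^{m-1}},Q(p^{m-1}z+a)\big\rangle
\end{equation}
for $m\geq1$, $p\nmid a$, and $\deg Q\leq w$. Put
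$$
\log_k^\pm=\prod_{j=0}^{w}\bigg(\frac1p\prod_{\substack{i\geq1\\(-1)^i=\pm1}}\frac{\Phi_i(\gamma^{-j}(1+T))}p\bigg),\qquad
\log_{k,n}^\pm=\prod_{j=0}^{w}\prod_{\substack{1\leq i\leq n\\(-1)^i=\pm1}}\Phi_i(\gamma^{-j}(1+T)).
$$
By \cite[Theorem 5.1 and Corollary 5.11]{Pol}, there are nonzero $L_{p,\psi}^\pm(f)\in\Lambda_K$ such that, for both choices of $\alpha$,
\begin{equation}\label{pollack}
\int_{\Z_p^\times}\psi(x)(1+T)^{\log_\gamma x}\,d\mu_\alpha=\log_k^+L_{p,\psi}^+(f)+\alpha\log_k^-L_{p,\psi}^-(f).
\end{equation}
Note that $\log_{k,n}^*\equiv T^{(k-1)q_n}\Mod p$.

\subsection{Residual representations}\label{section_residual}
Because $a_p=0$, the restriction of $\rb_f$ to $G_{\Q_p}$ is, up to semisimplification and unramified twist, induced from the $(k-1)$st power of a fundamental character of level two \cite[\S3]{Bre2}. It is therefore irreducible exactly when $k\not\equiv1\Mod(p+1)$. For these weights $\rb_f$ is automatically irreducible.

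\section{Mazur--Tate elements modulo $p$}\label{section_modp}

In this section we assume that $\rb=\rb_f$ is irreducible. We show that nonzero mod $p$ symbols belonging to $\rb$ have nonzero Mazur--Tate elements, and we find the leading term of their $\lambda$-invariants.

\subsection{Nonvanishing}
For $\phi\in\Hom(\Delta_0,\F)$, a prime $\ell\neq p$, and $m\geq1$, define
$$
(U_\ell\phi)(D)=\sum_{b=0}^{\ell-1}\phi\big(\mat1b0\ell D\big),\quad
(V_\ell\phi)(D)=\ell^{-1}\phi\big(\mat\ell001D\big),\quad
(\tau_m\phi)(D)=\phi\big(\mat1{p^{-m}}01D\big).
$$

\begin{definition}
Let $\cS(\rb)$ be the space of $\phi\in\Hom(\Delta_0,\F)$ with the following property: for some multiple $M$ of $Np$, the symbol $\phi$ is $\Gamma_1(M)$-invariant and satisfies $(U_\ell+V_\ell)\phi=a_\ell\phi$ for all primes $\ell\equiv1\Mod M$.
\end{definition}

This space is stable under $V_\ell$ (replace $M$ by $M\ell$) and under $\tau_m$ (replace $M$ by $Mp^{2m}$). We will use the following result, whose proof relies on the congruence subgroup property.

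\begin{theorem}[He--Yan {\cite[Theorem 1.4]{HY}}]\label{HY}
Let $\Gamma\subseteq\SL_2(\Z)$ have finite index, and let $\overline\Gamma$ be the smallest congruence subgroup containing it. Suppose that $\Gamma$ is normal in $\overline\Gamma$ with abelian quotient, and that $\Gamma$ contains $\mat1101$ and the stabilizer in $\overline\Gamma$ of every cusp. Then for $n\gg0$, every $\Gamma$-orbit in $\overline\Gamma\cdot p^{-n}$ contains a fraction $a/p^n$ with $p\nmid a$.
\end{theorem}

\begin{proposition}\label{nonvanishing}
Let $\phi\in\cS(\rb)$ be nonzero. For every $n\gg0$ there is an integer $a$ prime to $p$ with $\phi(D_{a/p^n})\neq0$.
\end{proposition}

\begin{proof}
The map $\sigma\mapsto\phi(\{\sigma r\}-\{r\})$ is a homomorphism $\Gamma_1(M)\to\F$ with finite image, and it does not depend on the cusp $r$. Its kernel $\Gamma$ therefore satisfies the hypotheses of Theorem \ref{HY}. If $\Gamma\neq\overline\Gamma$, that theorem shows that $\phi(D_{a/p^n})$ takes at least two values, and we are done.

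Suppose instead that $\Gamma\supseteq\Gamma(M')$, where $M\mid M'$. Then $\phi(\{r\}-\{r'\})$ depends only on the $\Gamma(M')$-orbits of $r$ and $r'$. Let $\ell\equiv1\Mod M'$ be prime. In the definition of $U_\ell$ we may take representatives $b$ divisible by $M'$. The $\ell+1$ matrices defining $U_\ell+V_\ell$ are then congruent to the identity modulo $M'$, so they preserve each $\Gamma(M')$-orbit of cusps. Hence $a_\ell=\ell+1=2$ in $\F$.

By Chebotarev's theorem, $\rb$ is unipotent on $G_{\Q(\mu_{M'})}$. The fixed vectors of this subgroup form a nonzero subrepresentation on which $G_\Q$ acts through an abelian quotient. This contradicts irreducibility.
\end{proof}

\begin{corollary}\label{primitive}
For every $n\gg0$ we have $\min_{p\nmid a}\mu\big(\varphi_f(D_{a/p^{n+1}})\big)=0$.
\end{corollary}

\begin{proof}
Let $\overline\varphi$ be the reduction of $\varphi_f$, and let $V\subseteq V_w(\F)$ be the span of its values. Then $V$ is nonzero and stable under the unipotent operator $\mat1101$, so it carries a nonzero linear form $t$ invariant under this operator. The elements of $\Gamma_1(Np)$ act on $V_w(\F)$ through powers of $\mat1101$. So do the matrices defining $T_\ell$ for $\ell\equiv1\Mod Np$. Thus $t\circ\overline\varphi$ is a nonzero element of $\cS(\rb)$, and Proposition \ref{nonvanishing} applies.
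\end{proof}

\subsection{The density of a symbol}
For $\phi\in\cS(\rb)$ and a branch $\psi$ of either parity, put
$$
\theta_n^\psi(\phi)=\sum_{a\in(\Z/p^{n+1}\Z)^\times}\psi(a)\phi(D_{a/p^{n+1}})(1+T)^{\log_\gamma a}\in\F[T]/(T^{p^n}).
$$
Let $\lambda_n^\psi(\phi)$ be its order of vanishing at $T=0$, taken to be $p^n$ for the zero element. Let $\lambda_n(\phi)$ be the minimum of $\lambda_n^\psi(\phi)$ over all $\psi$. Finally, let $d_m(\phi)\leq p^m$ be the least $d\geq0$ with $(\tau_m-1)^d\phi=0$.

\begin{proposition}\label{density}
For $\phi\in\cS(\rb)$, the limit $\delta(\phi)=\lim_md_m(\phi)/p^m$ exists, and
$$
\lim_{n\to\infty}\lambda_n(\phi)/p^n=1-\delta(\phi).
$$
\end{proposition}

\begin{proof}
We may assume $\phi\neq0$. Let $n\geq2m$. The element $1+p^{n+1-m}$ has order $p^m$ in $(\Z/p^{n+1}\Z)^\times$. In each branch its image is therefore $1$ plus a unit multiple of $T^{p^{n-m}}$. Multiplication by this element preserves each coset $a/p^{n+1}+p^{-m}\Z$ in $\Q/\Z$, and acts on it as translation by $a/p^m$. Since $\tau_m^a-1$ is a unit multiple of $\tau_m-1$, we obtain for every $d\geq0$
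$$
\lambda_n(\phi)+dp^{n-m}\geq p^n\iff\big((\tau_m-1)^d\phi\big)(D_{a/p^{n+1}})=0\ \text{ for all $a$ prime to $p$}.
$$
The right side holds for $d=d_m(\phi)$. By Proposition \ref{nonvanishing}, it fails for $d=d_m(\phi)-1$ once $n$ is large. Hence for $n$ large in terms of $m$,
$$
\frac{d_m(\phi)-1}{p^m}<1-\frac{\lambda_n(\phi)}{p^n}\leq\frac{d_m(\phi)}{p^m}.
$$
Both assertions follow.
\end{proof}

We call $\delta(\phi)$ the \emph{density} of $\phi$.

\subsection{The symbol attached to $f$}
The following construction is due to Pollack and Weston \cite{PW}. Put
$$
\mu_{\min}(f)=\min_{D\in\Delta_0}\ord_p\varphi_f(D)(0,1).
$$
This is finite, since the values of $\varphi_f$ span the irreducible $\Gamma_1(N)$-module $V_w(K)$. Choose $c\in\Oo$ of valuation $\mu_{\min}(f)$, and let $\phi_f(D)\in\F$ be the reduction of $c^{-1}\varphi_f(D)(0,1)$.

For $m>\mu_{\min}(f)$, the formula for the action on $V_w$ shows that $\phi_f$ is invariant under $\Gamma_1(Np^m)$, with nebentype $d\mapsto\e(d)d^w$. Evaluating the Hecke relations for $\varphi_f$ at $(0,1)$ gives
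\begin{equation}\label{hecke}
\big(U_\ell+\e(\ell)\ell^{k-1}V_\ell\big)\phi_f=a_\ell\phi_f\qquad(\ell\neq p).
\end{equation}
So $\phi_f$ is a nonzero element of $\cS(\rb)$. It has sign $s$ under $\mat{-1}001$, so its Mazur--Tate elements vanish on branches of parity $-s$. On branches of parity $s$,
\begin{equation}\label{dictionary}
\theta_n^\psi(\phi_f)\neq0\iff\mu\big(\theta_n^\psi(f)\big)=\mu_{\min}(f),\quad\text{and then}\quad\lambda_n^\psi(\phi_f)=\lambda\big(\theta_n^\psi(f)\big).
\end{equation}
Proposition \ref{nonvanishing} now gives
\begin{equation}\label{mumin}
\min_{\psi(-1)=s}\mu\big(\theta_n^\psi(f)\big)=\mu_{\min}(f)\qquad(n\gg0).
\end{equation}

\section{Period polynomials and $\mu$-invariants}

We now prove Theorem \ref{A}. Two elementary lemmas used in the proof are given in Appendix \ref{appendix}.

\subsection{Expansions in powers of $\omega_n$}
By Weierstrass division, every nonzero $F\in\Lambda_K$ has a unique expansion
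$$
F=\sum_{i\geq0}c_i(F)\,\omega_n^i,
$$
where $c_i(F)\in K[T]$ has degree less than $p^n$ and $\mu(c_i(F))\geq\mu(F)$. Since $\omega_n\equiv T^{p^n}\Mod p$,
\begin{equation}\label{topdigit}
\mu(c_i(F))=\mu(F)\qquad\text{for }i=\lfloor\lambda(F)/p^n\rfloor.
\end{equation}
We apply this to $F_{n,\psi}=\log_{k,n}^*L_{p,\psi}^*(f)$. Its invariants are $\mu^*(f,\psi)$ and $(k-1)q_n+\lambda^*(f,\psi)$.

\begin{proposition}\label{content}
For $n\gg0$,
$$
\min_{p\nmid a}\mu\big(\varphi_f(D_{a/p^{n+1}})\big)=\min_{\psi(-1)=s}\ \min_{0\leq i\leq w}\Big(\mu\big(c_i(F_{n,\psi})\big)+\ord_p(w)_i\Big).
$$
\end{proposition}

\begin{proof}
Write $q=p^{n+1}$, and consider the distribution
$$
\nu_n=\tfrac12\big(\alpha^{n+1}\mu_\alpha+(-\alpha)^{n+1}\mu_{-\alpha}\big).
$$
The last terms of \eqref{distribution} for $\alpha$ and $-\alpha$ cancel. Hence
$$
\int_{a+q\Z_p}Q\,d\nu_n=\langle D_{-a/q},Q(qz+a)\rangle\qquad(a\in\Z,\ p\nmid a,\ \deg Q\leq w).
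$$
For $a\in\Z_p^\times$, define
$$
R_a(Y)=\int_{a+q\Z_p}\Big(Y+\frac{x/a-1}q\Big)^w\,d\nu_n(x).
$$
If $a'\in\Z$ is congruent to $a$ modulo $q$, then
$$
R_a(Y)=a^{-w}\,\varphi_f(D_{-a'/q})\Big(1,\ aY+\frac{a'-a}q\Big).
$$
So $R_a$ and $\varphi_f(D_{-a'/q})$ have the same $\mu$-invariant. Take the representatives $a=\eta\gamma^b$, where $\eta^{p-1}=1$ and $0\leq b<p^n$, and put $R_{\psi,b}=\sum_\eta\psi(\eta)R_{\eta\gamma^b}$. The matrix $(\psi(\eta))$ is invertible over $\Z_p$, and $R_{\psi,b}=0$ unless $\psi(-1)=s$. The left side of the proposition is therefore $\min_{\psi,b}\mu(R_{\psi,b})$.

We compute $R_{\psi,b}$ through Amice transforms. Put $W=(1+T)^{p^n}$ and $\Pi_1(W)=\prod_{i\text{ odd}}\Phi_i(W)/p$. By \eqref{pollack}, the transform of $\nu_n$ on the branch $\psi$ is $\alpha^{n+1}\log_k^+L^+_{p,\psi}(f)$ for odd $n$, and $\alpha^{n+2}\log_k^-L^-_{p,\psi}(f)$ for even $n$. In both cases the power of $\alpha$ cancels the leading powers of $p$ in $\log_k^*$ and the denominators of its factors with $i\leq n$. For $i>n$ we have $\Phi_i(\gamma^{-j}(1+T))=\Phi_{i-n}(e^{-jq}W)$. Thus there is a unit $u_n$ such that
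\begin{equation}\label{amice}
\int\psi(x)(1+T)^{\log_\gamma x}\,d\nu_n=u_nF_{n,\psi}\,G_n(W),\qquad G_n(W)=\prod_{j=0}^w\Pi_1(e^{-jq}W).
\end{equation}
Write $c_i(F_{n,\psi})=\sum_{0\leq b<p^n}c_{i,b}(1+T)^b$. Then the right side of \eqref{amice} equals
$$
u_n\sum_{0\leq b<p^n}(1+T)^b\sum_{i\geq0}c_{i,b}(W-1)^iG_n(W).
$$
The $b$th summand is the contribution of the points $x=\eta\gamma^{b+p^ny}$ with $y\in\Z_p$. For such $x$, and $a=\eta\gamma^b$, we have $(x/a-1)/q=(e^{qy}-1)/q$. Let $\nabla$ be the forward difference operator, $(\nabla H)(y)=H(y+1)-H(y)$. A distribution in $y$ with transform $G(W)$ sends a function $H$ to $(G(1+\nabla)H)(0)$. Therefore
\begin{equation}\label{Rexact}
R_{\psi,b}(Y)=u_n\sum_{i\geq0}c_{i,b}\bigg[\nabla^iG_n(1+\nabla)\Big(Y+\frac{e^{qy}-1}q\Big)^w\bigg]_{y=0}.
\end{equation}

Now let $n\to\infty$. In the Tate algebra $K\langle y\rangle$ we have $(e^{qy}-1)/q\to y$, and $\nabla^i$ has operator norm at most $|i!|_p$. The series $G_n$ converge to $\Pi_1^{w+1}$ uniformly on each disc $|W-1|_p\leq r<1$. Hence $G_n(1+\nabla)\to\Pi_1(1+\nabla)^{w+1}$ in operator norm. The $c_{i,b}$ are bounded independently of $n$, so \eqref{Rexact} gives
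\begin{equation}\label{Rapprox}
R_{\psi,b}=u_n\sum_{i=0}^wc_{i,b}\nabla^iB_w+o(1),\qquad B_w(Y)=\Pi_1(1+\nabla)^{w+1}Y^w,
\end{equation}
uniformly in $b$. Here $\nabla$ acts on the variable $Y$.

By Lemma \ref{polys}, $\nabla^iB_w$ is $(w)_i$ times a monic polynomial in $\Z_p[Y]$ of degree $w-i$. These monic polynomials form a $\Z_p$-basis of the integral polynomials of degree at most $w$. The sum in \eqref{Rapprox} therefore has $\mu$-invariant $\min_i(\ord_pc_{i,b}+\ord_p(w)_i)$. The minimum of this over $b$ is
$$
\min_{0\leq i\leq w}\Big(\mu\big(c_i(F_{n,\psi})\big)+\ord_p(w)_i\Big).
$$
For large $n$ the index in \eqref{topdigit} is at most $\lfloor(k-1)/(p+1)\rfloor\leq w$, so this minimum is bounded above independently of $n$. The error term in \eqref{Rapprox} thus has no effect on it once $n$ is large.
\end{proof}

\subsection{Proof of Theorem \ref{A}}

\begin{theorem}\label{mainmu}
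Suppose that $k\not\equiv1\Mod(p+1)$. For both signs $*$ and both parities $s$,
$$
\min_{\psi(-1)=s}\mu^*(f,\psi)=-\kappa(k)\qquad\text{and}\qquad\mu_{\min}(f)=\iota(k)-\kappa(k).
$$
\end{theorem}

\begin{proof}
Recall that $h=\lfloor w/(p+1)\rfloor$ and $\kappa(k)=\ord_p(w)_h$. Fix $\psi$, take $n$ large, and put
$$
m_i=\mu\big(c_i(F_{n,\psi})\big)-\mu^*(f,\psi)\geq0.
$$
We claim that $m_i+\ord_p(w)_i\geq\kappa(k)$ for $0\leq i\leq w$. For $i\geq h$ this holds because $(w)_h$ divides $(w)_i$. For $i<h$, Lemma \ref{digits} gives
$$
m_i\geq\ord_p\frac{(w-i)!}{(w-h)!}=\kappa(k)-\ord_p(w)_i.
$$

The ratio $\lambda(F_{n,\psi})/p^n$ tends to $(k-1)/(p+1)$. By our assumption on $k$, this limit lies strictly between $h$ and $h+1$. So $m_h=0$ by \eqref{topdigit}, and the claimed inequality is an equality at $i=h$.

It follows that the right side of Proposition \ref{content} is $\min_\psi\mu^*(f,\psi)+\kappa(k)$. By \S\ref{section_residual} and Corollary \ref{primitive}, the left side is $0$. Using both parities of $n$ gives the first formula for both signs. The second follows from \eqref{GLformula} and \eqref{mumin}.
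\end{proof}

\section{Congruences between different weights}

To prove Theorem \ref{C}, we show that a mod $p$ eigensymbol is determined by its density, up to a scalar and a symbol of smaller density.

\subsection{Supersingular representations}
Let $\pi$ be an irreducible supersingular representation of $\GL_2(\Q_p)$ over $\F$. We need two facts about it.
\begin{enumerate}
\item[(i)] There are linearly independent vectors $v_1,v_2\in\pi$, fixed by the pro-$p$ Iwahori subgroup and interchanged up to scalars by $\mat01p0$. For some $0\leq r\leq p-1$ and some $j$, they generate the $\GL_2(\Z_p)$-representations $\operatorname{Sym}^r\otimes\det^j$ and $\operatorname{Sym}^{p-1-r}\otimes\det^{j+r}$, respectively \cite{Bre1}.
\item[(ii)] The restriction of $\pi$ to the upper triangular subgroup is irreducible \cite[Theorem 1.1]{Pas1}.
\end{enumerate}
Let $t=\mat p001$ and $Z=\mat1101-1$, so that $tZ=Z^pt$ as operators on $\pi$. For $v\in\pi$, let $l(v)$ be the least $l\geq0$ with $Z^lv=0$. The modules $M_i$ in the next proof are those of Pa\v{s}k\=unas \cite[\S4]{Pas2}.

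\begin{lemma}\label{supersingular}
The limit $\delta(v)=\lim_ml(t^mv)/p^m$ exists for every $v\in\pi$. Suppose that $v$ and $v'$ are nonzero, are fixed by $\mat{\Z_p^\times}001$, and satisfy $\delta(v)=\delta(v')$. Then $\delta(v-cv')<\delta(v)$ for some $c\in\F^\times$.
\end{lemma}

\begin{proof}
Read indices modulo $2$, and put $r_1=r$ and $r_2=p-1-r$. Since $t=\mat0110\mat01p0$, the vector $tv_i$ is a lowest weight vector in the representation generated by $v_{i+1}$. Hence
\begin{equation}\label{lowest}
Z^{r_{i+1}}tv_i\in\F^\times v_{i+1}.
\end{equation}
It follows that the cyclic modules $\F[Z]\,t^mv_{i+m}$ increase with $m$. Their union $M_i$ is a uniserial $\F[Z]$-module with socle $\F v_i$. In particular $M_1\cap M_2=0$.

Each $M_i$ is stable under the center and under the upper triangular matrices in $\GL_2(\Z_p)$, and $tM_i\subseteq M_{i+1}$. By (ii), we get $\pi=\bigcup_mt^{-m}(M_1\oplus M_2)$. Applying $t$ multiplies $\delta$ by $p$, so we may assume that $v,v'\in M_1\oplus M_2$.

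For nonzero $x\in M_i$, equation \eqref{lowest} gives $l(tx)-1=p(l(x)-1)+r_{i+1}$. Iterating, we find that $\delta(x)$ exists and that
$$
\delta(x)=l(x)-1+\frac{r_{i+1}+1}{p+1}.
$$
Moreover $\delta(x_1+x_2)=\max(\delta(x_1),\delta(x_2))$ for $x_i\in M_i$. So $\delta$ defines a filtration of $M_1\oplus M_2$. It suffices to show that the fixed space of $\mat{\Z_p^\times}001$ in each graded piece has dimension at most one.

If $r_1\neq r_2$, the graded pieces themselves have dimension at most one. If $r_1=r_2$, then a power of $Z$ maps each nonzero graded piece isomorphically onto $\F v_1\oplus\F v_2$. This map is equivariant up to a twist, because conjugation by $\mat a001$ sends $Z$ to $aZ$ modulo $Z^2$. The characters by which $\mat a001$ acts on $v_1$ and $v_2$ differ by $a^r=a^{(p-1)/2}$. They are distinct, which completes the proof.
\end{proof}

\subsection{Multiplicity one}
Suppose that $\rb$ is modular and that $\rb|_{G_{\Q_p}}$ is irreducible. Let $H$ be the direct limit of the groups $H^1(Y,\F)$ over the adelic modular curves $Y$ of all levels. Emerton's local-global compatibility theorem \cite[Theorem 1.2.6]{Eme} gives
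\begin{equation}\label{emerton}
\Hom_{G_\Q}(\rb,H)\cong\pi\otimes{\bigotimes_{\ell\neq p}}'\pi_\ell.
\end{equation}
Here $\pi$ is irreducible and supersingular. Each $\pi_\ell$ has an irreducible generic socle and no other generic constituent \cite{EH}. (Depending on conventions, $\rb$ is replaced here by a twist of its dual. This does not affect what follows.)

\begin{proposition}\label{multone}
Let $M$ be a multiple of $N$ prime to $p$. Let $\phi,\phi'\in\cS(\rb)$ be nonzero symbols on $\Gamma_1(Mp^m)$, with the same sign under $\mat{-1}001$ and the same nebentype. Suppose that both have $T_\ell$-eigenvalue $a_\ell$ for all $\ell\nmid Mp$, and that both are killed by $U_\ell$ for all $\ell\mid M$. If $\delta(\phi)=\delta(\phi')$, then $\delta(\phi-c\phi')<\delta(\phi)$ for some $c\in\F^\times$.
\end{proposition}

\begin{proof}
We may enlarge $m$ so that $\Gamma_1(Mp^m)$ is torsion-free. Modular symbols are then compactly supported cohomology classes \cite[Proposition 4.2]{AS}. Since $\rb$ is irreducible, its Hecke eigenspace in compactly supported cohomology injects into $H$. By the Eichler--Shimura relation and \cite{BLR}, the image lies in $\rb\otimes\Hom_{G_\Q}(\rb,H)$. Fixing the sign amounts to fixing an eigenline of complex conjugation in $\rb$. So $\phi$ and $\phi'$ define vectors in the right side of \eqref{emerton}. These vectors are fixed by $\mat{\Z_\ell^\times}{\Z_\ell}01$ for every prime $\ell$, including $\ell=p$.

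For $\ell\neq p$, the representation $\pi_\ell$ has a unique Whittaker functional up to scalars. The kernel of the associated Kirillov map consists of vectors fixed by $\SL_2(\Q_\ell)$. It is zero because the socle of $\pi_\ell$ is generic. Consider the vectors in $\pi_\ell$ that satisfy the invariance and Hecke conditions imposed on $\phi$ at $\ell$. The Kirillov function of such a vector is supported on $\Z_\ell$, is invariant under $\Z_\ell^\times$, and is determined by its value at $1$ through the Hecke recursion. So these vectors form a space of dimension at most one.

Thus $\phi$ and $\phi'$ correspond to $v\otimes v^p$ and $v'\otimes v^p$, with the same vector $v^p$ away from $p$. On each connected component of the modular tower, $t^{-j}\mat1101t^j=\mat1{p^{-j}}01$ acts on these classes as $\tau_j^a$ for some $a$ prime to $p$. Hence $l(t^jv)=d_j(\phi)$ for all $j\geq1$, and likewise for every linear combination of $\phi$ and $\phi'$. Now apply Lemma \ref{supersingular}.
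\end{proof}

\subsection{Proof of Theorem \ref{C}}

\begin{theorem}\label{maincong}
Let $f$ and $g$ be as in Theorem \ref{C}, and fix $\psi$ and $*$. If $\mu^*(g,\psi)=-\kappa(k_g)$, then $\mu^*(f,\psi)=-\kappa(k_f)$ and
$$
\lambda^*(f,\psi)-\lambda^*(g,\psi)=\frac{b^*(k_f-k_g)}{p+1}+\sum_{\ell\mid N_fN_g}\big(e_\ell(g,\psi)-e_\ell(f,\psi)\big).
$$
\end{theorem}

\begin{proof}
Take $s=\psi(-1)$ and $n\gg0$. By Theorem \ref{mainmu}, \eqref{GLformula}, and \eqref{dictionary},
\begin{equation}\label{goodbranch}
\theta_n^\psi(\phi_f)\neq0\iff\mu^*(f,\psi)=-\kappa(k_f).
\end{equation}
When these conditions hold, $\lambda_n^\psi(\phi_f)=\lambda(\theta_n^\psi(f))=Cp^n+O(1)$, where
$$
C=\frac{k_f-1}{p+1}-\iota(k_f)\frac{p-1}p.
$$
They hold on some branch, so $\delta(\phi_f)=1-C$ by Proposition \ref{density}. In particular $C\leq1$. In fact $C<1$, because $pC$ is not an integer.

The same statements hold for $g$. Since both weights exceed $2$, we have
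\begin{equation}\label{iotashift}
\iota(k_f)-\iota(k_g)=\frac{p(k_f-k_g)}{p^2-1},
\end{equation}
so the constant $C$ is the same for $f$ and $g$.

As in \cite{GV} and \cite{EPW}, we remove the Euler factors at the bad primes. Put
$$
\phi_f^\circ=\prod_{\ell\mid N_fN_g}P_\ell(f,V_\ell)\,\phi_f,
$$
and define $\phi_g^\circ$ in the same way. The operator $V_\ell$ multiplies $\theta_n^\psi$ by $\ell^{-1}\psi(\ell)^{-1}(1+T)^{-\log_\gamma\ell}$, which is a nonconstant element of $\F[[T]]$. Each factor $P_\ell(f,V_\ell)$ therefore acts by a nonzero power series of order $e_\ell(f,\psi)$. Hence
\begin{equation}\label{depleted}
\lambda_n^\psi(\phi_f^\circ)=\min\Big(p^n,\ \lambda_n^\psi(\phi_f)+\sum_{\ell\mid N_fN_g}e_\ell(f,\psi)\Big).
\end{equation}
This holds on every branch, and for $g$ as well. So $\phi_f^\circ$ and $\phi_g^\circ$ both have density $1-C>0$.

Since $U_\ell V_\ell=1$, equation \eqref{hecke} shows that both symbols are killed by $U_\ell$ for $\ell\mid N_fN_g$. Their other Hecke eigenvalues away from $p$ agree, and so do their nebentypes, because $\rb_f\cong\rb_g$. Proposition \ref{multone} gives
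$$
\phi_f^\circ=c\,\phi_g^\circ+\phi',\qquad c\in\F^\times,\quad\delta(\phi')<1-C.
$$
By Proposition \ref{density}, there is a constant $C'>C$ with $\lambda_n^\psi(\phi')\geq C'p^n$ for $n\gg0$.

Now suppose that $\mu^*(g,\psi)=-\kappa(k_g)$. Then $\lambda_n^\psi(\phi_g^\circ)=Cp^n+O(1)$, and consequently
$$
\lambda_n^\psi(\phi_f^\circ)=\lambda_n^\psi(\phi_g^\circ)<p^n.
$$
By \eqref{goodbranch} and \eqref{depleted}, we get $\mu^*(f,\psi)=-\kappa(k_f)$ and
$$
\lambda\big(\theta_n^\psi(f)\big)-\lambda\big(\theta_n^\psi(g)\big)=\sum_{\ell\mid N_fN_g}\big(e_\ell(g,\psi)-e_\ell(f,\psi)\big).
$$
By \eqref{GLformula} and \eqref{iotashift}, the left side is $\lambda^*(f,\psi)-\lambda^*(g,\psi)-b^*(k_f-k_g)/(p+1)$.
\end{proof}

Theorem \ref{C} follows, since its hypotheses are symmetric in $f$ and $g$.

\section{Corollaries and conjectures}

\subsection{The primes $3$ and $5$}

\begin{corollary}\label{smallp}
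Suppose that either
\begin{enumerate}
\item $p=3$, $k\not\equiv1\Mod4$, and $\psi$ is arbitrary, or
\item $p=5$, $4\mid k$, $f$ has trivial nebentype, and $\psi$ is even.
\end{enumerate}
Then $\mu^\pm(f,\psi)=-\kappa(k)$, and $\mu(\theta_n^\psi(f))=\iota(k)-\kappa(k)$ for $n\gg0$.
\end{corollary}

\begin{proof}
For $p=3$ there is one branch of each parity, so Theorem \ref{mainmu} applies directly.

In case (2), let $\chi$ be a primitive character of conductor $q=p^{n+1}$ and tame part $\psi$. By the functional equation, the numbers
$$
\tau(\chi)L(f\otimes\chi^{-1},1)\qquad\text{and}\qquad\frac{w!\,q^w\tau(\chi^{-1})}{(2\pi i)^w}L(f\otimes\chi,w+1)
$$
differ by a root of unity times $N^{w/2}$. Here $\tau$ denotes the Gauss sum. Divide both by the same period and compare their valuations using \cite[Corollary 6.4]{GL}. Letting $n\to\infty$ gives $\mu^\pm(f,\psi)=\mu^\pm(f,\psi^{-1}\omega^w)$, where $\omega$ is the Teichm\"uller character. As $w\equiv2\Mod4$, the two even branches have the same $\mu$-invariants, and Theorem \ref{mainmu} applies again.

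In both cases the last assertion follows from \eqref{GLformula}.
\end{proof}

\subsection{The conjectures of Gajek-Leonard}\label{section_conj}

\begin{corollary}
Let $p=3$ and $k\equiv5\Mod8$, and suppose that $\rb_f$ is irreducible. Then $\lambda^+(f)<\nu^+$ if and only if $\lambda^-(f)<\nu^-$.
\end{corollary}

\begin{proof}
The trivial branch is the only even one. By \eqref{dictionary}, \eqref{mumin}, and Proposition \ref{density}, the sequence $\lambda(\theta_n(f))/3^n$ converges. On the other hand, \cite[Theorem 5.4]{GL} gives for $n\gg0$
$$
\lambda(\theta_n(f))=\lambda^*(f)-\nu^*+\begin{cases}3^n&\text{if }\lambda^*(f)<\nu^*,\\3^{n-1}&\text{if }\lambda^*(f)\geq\nu^*.\end{cases}
$$
So the same case must occur for even and for odd $n$.
\end{proof}

\begin{corollary}\label{cong3}
Let $p=3$, and let $f$ and $g$ be as in Theorem \ref{C}. Then
$$
\lambda^\pm(f)-\lambda^\pm(g)=\frac{b^\pm(k_f-k_g)}4+\sum_{\ell\mid N_fN_g}\big(e_\ell(g)-e_\ell(f)\big).
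$$
The sum vanishes if $N_f=N_g$ and $a_\ell(f)\equiv a_\ell(g)\Mod\varpi$ for all primes $\ell\mid N_f$.
\end{corollary}

\begin{proof}
Combine Theorem \ref{maincong} and Corollary \ref{smallp}. The number $e_\ell(f)$ depends only on $P_\ell(f,X)$ modulo $\varpi$.
\end{proof}

The following example shows that equality of levels alone does not make the sum vanish. It completes the proof of Corollary \ref{D}.

\begin{example}
Let $p=3$. Let $\Psi$ be the Hecke character of $\Q(i)$ of conductor $(1+i)^3$ which sends an ideal to its generator congruent to $1$ modulo $(1+i)^3$. Let $\xi$ be the quadratic character of $(\Z[i]/(4+i))^\times$, and let $\chi$ be a cubic character of $(\Z[i]/(1+6i))^\times$. Put $\chi'(x)=\chi(\overline x)$. The characters $\xi,\chi,\chi'$ are trivial on units, so they define Hecke characters of finite order.

Take any weights $k_f\equiv k_g\equiv4\Mod8$. Let $f$ and $g$ be the CM newforms attached to $\Psi^{k_f-1}\xi\chi$ and $\Psi^{k_g-1}\xi\chi'$. Both have level $32\cdot17\cdot37$, and both have $a_3=0$ because $3$ is inert. The characters $\Psi^8$, $\chi$, and $\chi'$ are trivial modulo $\varpi$ on ideals prime to $3$ and the level. So $\rb_f\cong\rb_g$, and the hypotheses of \cite[Conjecture 6.7]{GL} hold.

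We have $a_2(f)=a_2(g)=0$ and $a_{17}(f)\equiv a_{17}(g)$. At $37$, note that
$$
\Psi\big((1\pm6i)\big)=-(1\pm6i)\equiv-1\Mod3.
$$
Since $i\equiv-4\Mod(4+i)$, we also have $\xi(1+6i)=\big(\frac{11}{17}\big)=-1$ and $\xi(1-6i)=\big(\frac8{17}\big)=1$. Therefore, modulo $\varpi$,
$$
a_{37}(f)=(\Psi^{k_f-1}\xi\chi)\big((1-6i)\big)\equiv-1,\qquad a_{37}(g)=(\Psi^{k_g-1}\xi\chi')\big((1+6i)\big)\equiv1.
$$
As $\ord_3\log_\gamma37=1$, this gives $e_{37}(f)=0$ and $e_{37}(g)=3$. Corollary \ref{cong3} yields
$$
\lambda^\pm(f)-\lambda^\pm(g)=\frac{b^\pm(k_f-k_g)}4+3,
$$
which exceeds the conjectured value by $3$.
\end{example}

\subsection{A conjecture on $\mu$-invariants}
Theorem \ref{A} shows that if the signed $\mu$-invariants do not depend on the branch, then they can take only one value. This leads to the following extension of the conjecture of Perrin-Riou and Pollack, which Corollary \ref{smallp} proves for $p=3$.

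\begin{conjecture}\label{conj_mu}
If $a_p(f)=0$ and $k\not\equiv1\Mod(p+1)$, then $\mu^\pm(f,\psi)=-\kappa(k)$ for every branch $\psi$.
\end{conjecture}

\appendix
\section{Lemmas}\label{appendix}

The first lemma uses the Rodrigues formula of finite operator calculus \cite{RKO}, whose short proof we include. Recall that $\nabla$ is the forward difference operator and that $\Pi_1(W)=\prod_{i\text{ odd}}\Phi_i(W)/p$.

\begin{lemma}\label{polys}
Let $B_m=\Pi_1(1+\nabla)^{m+1}Y^m$. For $0\leq i\leq m$, the polynomial $\nabla^iB_m/(m)_i$ lies in $\Z_p[Y]$ and is monic of degree $m-i$.
\end{lemma}

\begin{proof}
Let $\partial=d/dY$, so that $1+\nabla=e^\partial$. Let $\mathcal H$ be the ring of series $\sum_ja_j\partial^j/j!$ with $a_j\in\Z_p$. This ring acts on $\Z_p[Y]$ and is closed under formal differentiation. Its elements with constant term $1$ are units, and they send monic polynomials to monic polynomials of the same degree.

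For $i\geq2$, the series
$$
\frac{\Phi_i(e^\partial)}p=\frac1p\sum_{a=0}^{p-1}e^{ap^{i-1}\partial}
$$
lies in $1+p^{i-2}\mathcal H$ and has constant term $1$. So the product $E$ of these series over all even $i\geq2$ is a unit of $\mathcal H$ with constant term $1$. Put $A=\Pi_1(e^\partial)$ and $S=\nabla E\in\mathcal H$. The product formula $\log W=(W-1)\prod_{i\geq1}\Phi_i(W)/p$ shows that $S=\partial/A$. Hence, for $m\geq1$,
\begin{equation}\label{lowering}
SB_m=A^m\partial Y^m=mB_{m-1}.
\end{equation}

Let a prime denote differentiation with respect to $\partial$. For any series $G$ in $\partial$ we have $GY-YG=G'$ as operators. Therefore
$$
YB_{m-1}=YA^mY^{m-1}=\big(A^m-A^{m-1}A'\partial\big)Y^m=S'B_m.
$$
The series $S'$ lies in $\mathcal H$ and has constant term $1$. Since $B_0=1$, induction shows that $B_m$ is a monic polynomial in $\Z_p[Y]$ of degree $m$. Finally, \eqref{lowering} gives $\nabla^iB_m=(m)_i\,E^{-i}B_{m-i}$.
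\end{proof}

\begin{lemma}\label{digits}
Let $L\in\Lambda$, let $0\leq i\leq h=\lfloor w/(p+1)\rfloor$, and put $\beta=\ord_p\frac{(w-i)!}{(w-h)!}$. For $n\gg0$,
$$
\log_{k,n}^*L\in\omega_n^{i+1}\Lambda+p^\beta\Lambda.
$$
In particular, $\mu\big(c_i(\log_{k,n}^*L)\big)\geq\beta$.
\end{lemma}

\begin{proof}
Fix the parity of $n$. Put $J=\lfloor(w-i)/p\rfloor$, $J_0=\lfloor(w-h)/p\rfloor$, and $x=J-J_0$. Counting the multiples of $p$ in the interval $(w-h,w-i]$ gives $\beta=x+\ord_p(J)_x$. So we may assume that $x\geq1$. The interval contains $x$ multiples of $p$, so its length $h-i$ is at least $x$. Also $J_0\geq h$, because $w-h\geq ph$. Hence
\begin{equation}\label{Jbound}
J-i\geq x+h-i\geq2x\geq2.
\end{equation}
For $J-i\leq e\leq J$, the bound $\ord_pe!\leq e/2$ now gives
\begin{equation}\label{binomial}
\ord_p\bigg(p^e\binom Je\bigg)\geq\frac e2+\ord_p(J)_e\geq x+\ord_p(J)_x=\beta.
\end{equation}

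Let $A_n$ be the product of the $\Phi_r(1+T)$ with $1\leq r\leq n$ and $r\equiv n+1\Mod2$. Put $E_n=\omega_n/A_n$. Modulo $p$, these polynomials are $T^{q_n}$ and $T^{p^n-q_n}$. Since $b^*+pq_n=p^n-q_n$, we can write
$$
T^{b^*}A_n^p=E_n+pC_n,\qquad C_n\in\Z[T].
$$
Both $A_n$ and $E_n$ are products of a growing number of elements of the ideal $(p,T)$. They therefore tend to $0$ coefficientwise as $n\to\infty$, and so does $C_n$.

We work in the ring $(\Oo/p^\beta)((T))$, in which $A_n$, $E_n$, and $\omega_n$ are invertible. We have $\Phi_r(\gamma^{-j}(1+T))\equiv\Phi_r(1+T)\Mod p^r$. So the element $U=\log_{k,n}^*/A_n^{w+1}$ of this ring is independent of $n$ for $n\gg0$. Expanding $(E_n+pC_n)^J$ and using \eqref{binomial}, we obtain
\begin{align*}
\frac{\log_{k,n}^*L}{\omega_n^{i+1}}&=UL\,\frac{A_n^{w-i}}{E_n^{i+1}}\\
&=UL\,T^{-b^*J}\cdot A_n^{w-i-pJ}\sum_{e=0}^{J-i-1}\binom Jep^eC_n^eE_n^{J-i-1-e}.
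\end{align*}
By \eqref{Jbound}, each term of the sum contains at least one factor $C_n$ or $E_n$. So for large $n$, the sum is divisible in $(\Oo/p^\beta)[[T]]$ by any prescribed power of $T$. The Laurent series $ULT^{-b^*J}$ does not depend on $n$. Hence the right side lies in $(\Oo/p^\beta)[[T]]$ for $n\gg0$, as required.
\end{proof}

\end{document}
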